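\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tB}{\tilde B}
\newcommand{\wB}{\widehat B}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hY}{\widehat{\mathcal Y}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

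\title{Cohomology of cluster varieties of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lam and Speyer proved that a cluster variety of full rank with the Louise property has cohomology of mixed Tate type, split over $\QQ$. We remove the hypothesis on the rank. Every locally acyclic cluster variety has cohomology of mixed Tate type. The mixed Hodge structure is split for every smooth cluster variety whose cluster algebra equals its upper cluster algebra, and for every acyclic cluster variety, singular or not. Without full rank the curious Lefschetz property fails. In the smooth case we show that it holds for a torus quotient, and that the cohomology of the variety itself has a two-term resolution by mixed Hodge structures which satisfy it.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
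Let $\tB$ be an $(n+m)\times n$ extended exchange matrix with skew-symmetric principal part. Write $A$ and $U$ for its cluster algebra and upper cluster algebra over $\CC$, with frozen variables inverted, and put $\cA=\Spec A$. The main theorem of Lam and Speyer \cite[Theorem 8.3]{LS} describes the mixed Hodge structure of $\cA$ under two hypotheses: the quiver has the Louise property, and $\tB$ has rank $n$. The second excludes many natural examples, among them all cluster algebras with $m=0$ and $n$ odd. This article is about what remains true without it. Cohomology has rational coefficients throughout.

\subsection{Mixed Hodge structure of cluster varieties}
A mixed Hodge structure is of \emph{mixed Tate type} if its Hodge numbers $h^{p,q}$ vanish for $p\ne q$. It is \emph{split over $\QQ$} if, moreover, it is a direct sum of Tate structures $\QQ(-p)$.

\begin{Main}[proved in Section \ref{ssec:proofs}]\label{A}
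Suppose that $A=U$ is finitely generated and that $\cA$ is smooth. Then $H^*(\cA)$ is of mixed Tate type and split over $\QQ$, whatever the rank of $\tB$.
\end{Main}

The Louise property implies local acyclicity, which implies that $A=U$ is finitely generated \cite{Mul}. A locally acyclic cluster variety is smooth if it has full rank, but can be singular otherwise.

\begin{Main}[proved in Sections \ref{sec:acyclic} and \ref{sec:local}]\label{B}
Let $\cA$ be a cluster variety of any rank, possibly singular.
\begin{enumerate}
\item If $\cA$ is acyclic, then $H^*(\cA)$ is of mixed Tate type and split over $\QQ$.
\item If $\cA$ is locally acyclic, then $H^*(\cA)$ is of mixed Tate type.
\end{enumerate}
\end{Main}

One would like the splitting for all locally acyclic cluster varieties. We have not proved it for those which are both singular and not acyclic.

\subsection{The curious Lefschetz property}
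Let $H=\bigoplus H^k$ be a finite-dimensional graded mixed Hodge structure with morphisms $L:H^k(-2)\to H^{k+2}$. We call $(H,L)$ \emph{Lefschetz with center $c$} if
\begin{equation}\label{eq:lef}
L^{c-p}:\Gr_F^pH^k\longrightarrow\Gr_F^{2c-p}H^{k+2c-2p}
\end{equation}
is bijective for all $k$ and all $p\le c$. For the cohomology of a variety of dimension $2c$ this is the curious Lefschetz property of \cite{HR,LS}.

A \emph{GSV form} is a form $\gamma=\sum_{i<j}\wB_{ij}\dlog x_i\wedge\dlog x_j$, where $\wB$ is a skew-symmetric integer matrix extending $\tB$. We put no condition on its rank, which we call $2d$. The kernel of $\wB$ is the cocharacter lattice of a torus $T$ acting on $\cA$, the \emph{null torus} of $\gamma$. If $\tB$ is not of full rank, $T$ is nontrivial for every $\gamma$.

\begin{Main}[proved in Section \ref{ssec:proofs}]\label{C}
Let $\cA$ be as in Theorem \ref{A}, and let $\gamma$ be any GSV form.
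\begin{enumerate}
\item The null torus acts with finite stabilizers, and $(H^*(\cA/T),\gamma)$ is Lefschetz with center $d$.
\item For all large $c$ there is an exact sequence of graded mixed Hodge structures
\[0\longrightarrow H'\longrightarrow H\longrightarrow H^*(\cA)\longrightarrow0,\]
where $H'$ and $H$ are Lefschetz with centers $c+1$ and $c$, and $L$ induces $\gamma$ on $H^*(\cA)$.
\item Suppose that no column of $\tB$ is zero, and put $e=n+m$. Then the equalities $\dim H^{p+s,(p,p)}(\cA)=\dim H^{e-p+s,(e-p,e-p)}(\cA)$ hold for all $p,s$ if and only if $\tB$ has full rank.
\end{enumerate}
\end{Main}

Lam and Speyer deduce the splitting from the curious Lefschetz property of $\cA$. By (3), that argument is confined to full rank. Part (1) does not replace it, because the Gysin sequence of a torus bundle could produce nonsplit extensions. The main point of the paper is (2). We deform $\cA/T$ by adding frozen variables, and pair each Chern class of $\cA\to\cA/T$ with the logarithm of a monodromy operator. At the level of cochains each pair behaves like the standard representation of $\mathfrak{sl}_2$, and this produces $H$ and $H'$.

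\subsection{Earlier work}
In full rank, the results of \cite{LS} have been extended to sink-recurrent quivers \cite{GLSS} and lifted to motives by Hlavinka \cite{Hla} and by Liu and Liu \cite{LL}. Without full rank, the closest results are in dimension three. Y.~Zhang and Z.~Zhang \cite{ZZ} and Z.~Zhang \cite{Zha} computed mixed Hodge numbers there, found them to be of mixed Tate type, and observed that the curious Lefschetz property fails.

Harder \cite{Har} proved the curious Lefschetz property for varieties with a log symplectic normal crossings compactification of pure weight two. The last step in the proof of Theorem \ref{C}(1) is his argument, applied to an orbifold. We also use the description of cluster varieties by toric models \cite{GHK}, the $K_2$ class of Fock and Goncharov \cite{FG}, and the Duistermaat--Heckman formula \cite{DH}. Compactifications related to those of Section \ref{ssec:mmp} appear in \cite{EFMS}, and the local triviality in Section \ref{ssec:family} is analogous to a theorem of Namikawa \cite{Nam}.

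\subsection{Outline}
Section \ref{sec:bundles} proves a splitting theorem for torus bundles. Section \ref{sec:compact} constructs compactifications. Section \ref{sec:cluster} collects facts about cluster algebras. Sections \ref{sec:smooth}, \ref{sec:acyclic} and \ref{sec:local} treat the smooth, acyclic and locally acyclic cases. We omit powers of $2\pi i$ when calling a class rational.

\section{The curious Lefschetz property and torus bundles}\label{sec:bundles}
\subsection{Lefschetz structures}
The following is a variant of \cite[Section 3]{LS} and \cite[Section 2]{Har}.

\begin{lemma}\label{lem:lef}
A Lefschetz structure is of mixed Tate type and split over $\QQ$. A tensor product of Lefschetz structures is Lefschetz, and the centers add. If two of the three terms of a long exact sequence compatible with $L$ are Lefschetz with center $c$, so is the third.
\end{lemma}
\begin{proof}
By \eqref{eq:lef}, $F^{c-\bullet}$ is the monodromy filtration of the nilpotent operator $L$ \cite[1.6.1]{Del}. As $L$ is rational, so is $F$. Hence $F=\overline F$, which forces mixed Tate type, and the summands $F^p\cap W_{2p}$ are rational. The second claim is the representation theory of $\mathfrak{sl}_2$, and the third is the five lemma.
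\end{proof}

\subsection{Koszul complexes}
A \textbf{Hodge algebra} is a commutative differential graded algebra in the category of ind-objects of graded-polarizable rational mixed Hodge structures. An element has \textbf{type $p$} if it is the image of the generator under a morphism from $\QQ(-p)$. We may adjoin free variables of any degree and type.

\begin{prop}\label{prop:koszul}
Let $C$ be a Hodge algebra with cocycles $u_1,\dots,u_r\in C^2$ of type $1$ and $G\in C^2$ of type $2$. Let $N_1,\dots,N_r:C\to C(-1)$ be chain maps which commute with one another and with the $u_b$, and satisfy $GN_a-N_aG=u_a$. Suppose that $(H^*(C),G)$ is Lefschetz with center $d$. Put $K=C[\theta_1,\dots,\theta_r]$, where $\theta_a$ has degree $1$ and type $1$, and $d\theta_a=u_a$.

Then for all large $c$ there is an exact sequence $0\to H'\to H\to H^*(K)\to0$, with $H'$ and $H$ Lefschetz with centers $c+1$ and $c$, such that $L$ induces $G$.
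\end{prop}
\begin{proof}
Let $j=c-d\ge r$. Adjoin a variable $z$ of degree $2$ and type $2$, and write $\partial_a=\partial/\partial\theta_a$. Let $\epsilon$ be the operator on $C[\theta,z]$ which multiplies a monomial by its total degree in $z$ and the $\theta_a$. Define
\[\mathbf d=d_C+\sum_a(u_a-zN_a)\partial_a,\qquad L=G+z(j-\epsilon).\]
Then $\mathbf d$ is a morphism of mixed Hodge structures, and $\mathbf d^2=0$. The operator $L$ raises degree and type by two. We have
\[[G,\mathbf d]=-\sum_a zu_a\partial_a,\qquad[z(j-\epsilon),\mathbf d]=\sum_a zu_a\partial_a,\]
the latter because $u_a\partial_a$ lowers $\epsilon$ by one and $zN_a\partial_a$ preserves it. So $L$ commutes with $\mathbf d$. Both operators preserve the span $E$ of the monomials with $\epsilon\le j$. Setting $z=0$ gives an exact sequence of complexes
\[0\longrightarrow E'\longrightarrow E\longrightarrow K\longrightarrow0,\]
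and $L$ induces $G$ on $K$.

Filter $E$ by the degree in $\theta$. The $k$-th graded piece has cohomology
\[H^*(C)\otimes\textstyle\bigwedge^k\langle\theta_1,\dots,\theta_r\rangle\otimes\langle1,z,\dots,z^{j-k}\rangle.\]
Here $L$ acts by $G$ on the first factor, by zero on the second, and by $z^i\mapsto(j-k-i)z^{i+1}$ on the third. The factors are Lefschetz with centers $d$, $k$ and $j-k$. By Lemma \ref{lem:lef}, $H=H^*(E)$ is Lefschetz with center $c$. For $E'$ the third factor is $\langle z,\dots,z^{j-k}\rangle$, so $H'=H^*(E')$ is Lefschetz with center $c+1$.

Take $c$ so large that $\Gr_F^pH^*(K)=0$ for $p>c$. For $p\le c$, the operator $L^{c+1-p}$ is zero on $\Gr_F^pH^*(K)$ and injective on $\Gr_F^pH'$. The connecting map commutes with $L$, so it is zero.
\end{proof}

\subsection{Torus bundles in families}
Let $S=(\CC^*)^r$, with coordinates $t_a$. Let $\cM\to S$ be a morphism of varieties which is a topological fiber bundle, with connected fiber $M$ over $1$. Write $\tau_a\in H^1(\cM,M)$ for the class of $\dlog t_a$. Consider an algebraic principal $(\CC^*)^r$-bundle on $\cM$, with Chern classes $u_a$, and let $X\to M$ be its restriction.

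\begin{theorem}\label{thm:bundle}
Let $\gamma\in H^2(M)$ be a rational class of type $(2,2)$. Suppose that
\begin{enumerate}
\item[(a)] $(H^*(M),\gamma)$ is Lefschetz;
\item[(b)] $H^1(X)$ is pure of type $(1,1)$, and $H^1(\cM)\to H^1(M)$ is surjective;
\item[(c)] the coboundary of $\gamma$ in $H^3(\cM,M)$ is $\kappa\sum_a u_a\tau_a$, with $\kappa\in\QQ^*$.
\end{enumerate}
Then $H^*(X)$ has resolutions as in Proposition \ref{prop:koszul}. In particular it is of mixed Tate type and split over $\QQ$.
\end{theorem}
\begin{proof}
By the monodromy theorem, the generators of $\pi_1(S)$ act quasi-unipotently on $H^*(M)$. Pulling back by a power map of $S$ preserves the hypotheses, so we assume the action is unipotent. We absorb $\kappa$ into the $\tau_a$.

The group $H^1(\cM)$ is an extension of $H^1(M)\subset H^1(X)$ by $H^1(S)$, so it has type $(1,1)$. By (b) and the Serre spectral sequence over $(S,1)$, the group $H^2(\cM,M)$ is spanned by the subspaces $\tau_aH^1(\cM)$. It is therefore pure of type $(2,2)$.

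The rational cochain algebra of a complex variety has a functorial model which is a Hodge algebra inducing Deligne's mixed Hodge structure \cite{Dre,CH}. So $X\to M\to\cM$ gives maps $R_\cM\to R_M\to R_X$. Hodge algebras have a model structure lifted from the injective model structure on complexes \cite[Section 1]{Dre}. We may thus take the three algebras fibrant, and $R_\cM\to R_M$ degreewise split surjective with fibrant kernel $I$. For a fibrant complex $V$, the subcomplex $V_p$ of elements of type $p$ computes $\mathrm{RHom}(\QQ(-p),V)$. Since mixed Hodge structures have no higher Ext groups, there is an exact sequence
\begin{equation}\label{eq:abs}
0\to\mathrm{Ext}^1(\QQ(-p),H^{k-1}V)\to H^k(V_p)\to\mathrm{Hom}(\QQ(-p),H^kV)\to0.
\end{equation}

By \eqref{eq:abs} we can represent $\tau_a$ by a cocycle in $I$ of type $1$, and $\gamma$ by a cocycle in $R_M$ of type $2$. The bundle is canonically trivial on $X$, so its Chern classes lift to the relative group $H^2(\cM,X)$. The lifts have type $(1,1)$ because $H^1(X)$ does. Applying \eqref{eq:abs} to the mapping cone gives cocycles $u_a\in R_\cM$ and elements $\theta_a\in R_X$, all of type $1$, with $d\theta_a=u_a|_X$. The $\theta_a$ restrict to a basis of $H^1$ of a fiber of $X\to M$. By Hirsch's lemma, $R_M[\theta]\to R_X$ is a quasi-isomorphism.

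Lift $\gamma$ to $g\in R_\cM$ of type $2$. By (c), the cocycle $dg-\sum u_a\tau_a\in I_2$ has class zero in $H^3(I)$. Since $H^2(I)$ is pure of type $(2,2)$, the Ext group in \eqref{eq:abs} vanishes, and the cocycle is exact in $I_2$. After changing the lift, we have
\[dg=\sum_a u_a\tau_a.\]

Put $C=R_\cM[\ell_1,\dots,\ell_r]$, where $\ell_a$ has degree $0$ and type $1$, and $d\ell_a=\tau_a$. This is the derived tensor product of $R_\cM$ with $\QQ$ over the cochains of $S$. The monodromy is unipotent, so by the Eilenberg--Moore theorem \cite{Dwy} the map $C\to R_M$, $\ell_a\mapsto0$, is a quasi-isomorphism. The element $G=g-\sum\ell_au_a$ is a cocycle mapping to $\gamma$, and $N_a=\partial/\partial\ell_a$ satisfies $GN_a-N_aG=u_a$. Proposition \ref{prop:koszul} applies, and $C[\theta]\to R_M[\theta]\to R_X$ are quasi-isomorphisms of Hodge algebras. Finally, a quotient of a direct sum of Tate structures is again such a sum.
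\end{proof}

\section{Compactifications}\label{sec:compact}
We use the terminology of \cite{KM} for singularities of pairs.

\subsection{A minimal model}\label{ssec:mmp}
Let $Q$ and $S$ be tori, and let $\omega$ be an invariant volume form on $Q\times S$. We consider prime divisors on normal $S$-varieties birational to $Q\times S$, identified with their valuations. Call such a divisor \textbf{toric} if it comes from a primitive cocharacter of $Q$. The form $\omega$ has a simple pole along each toric divisor, and no pole along any other.

\begin{lemma}\label{lem:mmp}
Let $E_1,\dots,E_s$ be divisors, not on $Q\times S$, along which $\omega$ has order zero. Let $O$ be the ring of functions regular on $Q\times S$ and along all $E_j$. Suppose that $g_1,\dots,g_k\in O$ define a generically finite map $Q\times S\to\CC^k\times S$, and that each toric divisor is a pole of some $g_i$. Then $Q\times S$ is open in a variety $\cY$, projective over $S$, with a reduced divisor $\Delta$ such that:
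\begin{enumerate}
\item $(\cY,\Delta)$ is $\QQ$-factorial and dlt, and $\dv\omega=-\Delta$;
\item the prime divisors outside $Q\times S$ are the $E_j$ and the components of $\Delta$;
\item $\Delta$ is the support of an effective divisor which is big and semiample over $S$. In particular $\cY\setminus\Delta$ is proper over $\Spec O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar Q$ be a smooth projective toric compactification. Choose a projective birational morphism $W\to\bar Q\times S$ with $W$ smooth, which is an isomorphism over $Q\times S$. We arrange that the complement of $Q\times S$ is a simple normal crossings divisor containing the $E_j$, and that $(1:g_1:\dots:g_k)$ is a morphism on $W$. Write the complement as $\Delta_W+\sum E_j+F$, where $\Delta_W$ is its toric part. Then $F$ is exceptional over $\bar Q\times S$.

Let $H$ and $H_\infty$ be the pullbacks of a general hyperplane and of the hyperplane at infinity. Then $\Delta_W\subset\operatorname{Supp}H_\infty\subset\Delta_W\cup F$. For small rational $\varepsilon>0$ put $\Theta=\Delta_W+\frac12F+\varepsilon H$. The pair $(W,\Theta)$ is dlt, and
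\[K_W+\Theta\sim_\QQ F'+\varepsilon H_\infty\]
with $F'$ effective of support $F$. For $0<\delta\ll1$, the equivalent boundary $\Theta-\delta H_\infty+\delta H$ is klt and big over $S$. By \cite{BCHM}, a $(K_W+\Theta)$-minimal model program over $S$ ends with a $\QQ$-factorial dlt model $\cY$ on which this divisor is semiample. The program is an isomorphism outside $\Delta_W\cup F$.

A section of a multiple $l(F'+\varepsilon H_\infty)$ is a rational function whose poles on $\bar Q\times S$ are bounded by the pushforward of $l\varepsilon H_\infty$. Its poles along $F$ therefore have order at most a constant times $l\varepsilon$. So for small $\varepsilon$ all of $F$ lies in the stable base locus, and is contracted. Let $\Delta$ be the image of $\Delta_W$. The divisor in (3) is the image of $H_\infty$.
\end{proof}

\subsection{The structure of the boundary}
Now let $\dim Q=2d$, and let $\gamma$ be an invariant symplectic form on $Q$ with rational coefficients.

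\begin{prop}\label{prop:boundary}
Let $(Y,D)$ be a projective dlt pair with $Y$ birational to $Q$, such that $\dv(\gamma^d)=-D$ and the components of $D$ are $\QQ$-Cartier. Suppose that $M=Y\setminus D$ has quotient singularities, and that $\gamma$ is regular on its smooth locus. Then $\gamma$ defines a class in $F^2H^2(M,\CC)$, and multiplication by it satisfies \eqref{eq:lef} with $c=d$.
\end{prop}
\begin{proof}
Rescale $\gamma$ to have integer coefficients. The components of $D$ are toric, so $\gamma$ is a nondegenerate logarithmic form in codimension one. We first show that $(Y,D)$ is locally a finite quotient of a normal crossings pair.

Let $D_1,\dots,D_k$ be the components through a point $y$, and shrink $Y$ to an affine neighborhood. Since the pair is dlt, we may assume each $D_i\cap D_j$ is irreducible, with simple normal crossings at its generic point \cite[Theorem 4.16]{Kol}. Take roots of equations of Cartier multiples of the $D_i$, and normalize. This gives a finite cover $Y^\sharp\to Y$, \'etale over $M$ and over the smooth locus, on which $D_i$ pulls back to a reduced principal divisor $D_i^\sharp=\dv(q_i)$. The pair $(Y^\sharp,D_i^\sharp)$ is plt, so $D_i^\sharp$ is normal \cite[5.20, 5.51]{KM}.

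Fix $i$. The residue of $\gamma$ along $D_i$ is $\dlog h_0$, where $h_0$ is the restriction of a character of $Q$. Consider a codimension one point of $D_i^\sharp$ lying on no other $D_j^\sharp$. There $D_i^\sharp$ is a smooth Cartier divisor, so $Y^\sharp$ is smooth and the residue is regular. Hence $h_0$ is a unit at that point. If $c_j$ is the order of $h_0$ along $D_i\cap D_j$, it follows that $h_0\prod_{j\ne i}q_j^{-c_j}$ is a unit on $D_i^\sharp$. Lift it to a function $h$ on $Y^\sharp$, and define a vector field $\eta_i$ near $D_i^\sharp$ by
\[\iota_{\eta_i}\gamma=\dlog h+\sum_{j\ne i}c_j\dlog q_j.\]
It is regular and logarithmic in codimension one.

At a generic point of $D_i^\sharp$, the right side restricts to the residue of $\gamma$, and so does the contraction of $\gamma$ with $q_i\partial/\partial q_i$. Hence $\eta_i-q_i\partial/\partial q_i$ is $q_i$ times a logarithmic vector field there. By normality, $\xi_i=\eta_i/q_i$ is a derivation of the structure sheaf. It satisfies $\xi_i(q_i)=1$ on $D_i^\sharp$, and $\xi_i(q_j)\in(q_j)$ for $j\ne i$.

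Thus $(\xi_i(q_j))$ is the identity matrix at a point above $y$. After taking linear combinations, $\xi_i(q_j)=\delta_{ij}$ nearby. The flows of the $\xi_i$ then give an isomorphism of analytic germs $Y^\sharp\cong Z\times\CC^k$, with second projection $(q_1,\dots,q_k)$. A general fiber of this projection has quotient singularities, by Sard's theorem in uniformizing charts of $M$. So $Z$ has quotient singularities. We obtain a finite map of germs $\CC^{2d-k}\times\CC^k\to Y$, \'etale in codimension one, under which $D$ pulls back to $\{q_1\cdots q_k=0\}$. It is Galois, because the preimage of the smooth locus is simply connected.

So $D$ has V-normal crossings in the V-manifold $Y$. By Steenbrink \cite[Section 1]{Ste}, $\Gr_F^pH^k(M)=H^{k-p}(Y,\tilde\Omega^p(\log D))$, where $\tilde\Omega^p(\log D)$ is the reflexive sheaf of logarithmic forms. The map $\gamma^{d-p}:\tilde\Omega^p(\log D)\to\tilde\Omega^{2d-p}(\log D)$ is an isomorphism in codimension one, hence everywhere.
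\end{proof}

The following consequence is needed only in Section \ref{sec:local}.

\begin{cor}\label{cor:tate}
Let $M$ be a variety with quotient singularities, projective and birational over a normal affine variety $M_0$. Let $Q\to M_0$ be a birational morphism, and suppose that $\gamma$ is symplectic on the smooth locus of $M$. Then $H^*(M)$ is of mixed Tate type.
\end{cor}
\begin{proof}
Regular forms on the smooth locus of $M$ extend to resolutions \cite{Ste}. So no toric divisor has a center on $M$, or on $M_0$. Apply Lemma \ref{lem:mmp} with $S$ a point, the $g_i$ generators of $\cO(M_0)$, and the $E_j$ those prime divisors of $M$ which are not divisors of $Q$. Then $O=\cO(M_0)$, and the divisor in (3) maps $\cY$ to a compactification $\bar M_0$. Perturbing $\Delta$ by this divisor, as in the proof of the lemma, shows that $\cY$ is of Fano type. So section rings on $\cY$ are finitely generated \cite[1.3.2]{BCHM}.

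The map $\cY\setminus\Delta\dashrightarrow M$ extracts no divisor. Pull back a relatively ample divisor from $M$, take its closure in $\cY$, and let $\bar M$ be its ample model over $\bar M_0$. Then $\bar M$ compactifies $M$, and its boundary is $-\dv(\gamma^d)$, so the pair is log canonical. A $\QQ$-factorial dlt modification \cite[1.36]{Kol} does not change $M$, which is $\QQ$-factorial and klt. Thus Proposition \ref{prop:boundary} applies.

The cohomology of $M$ injects into that of a resolution, where $\gamma$ is a rational log form in the sense of \cite[Section 2.3]{LS}. By the results there, $[\gamma]$ lies in the Deligne summand $H^{2,(2,2)}$, and its image in $\Gr^W_4$ is detected on any dense open set. This image is therefore rational, and \eqref{eq:lef} holds for $\Gr^WH^*(M)$. Apply Lemma \ref{lem:lef} to $\Gr^WH^*(M)$.
\end{proof}

\section{Cluster algebras}\label{sec:cluster}
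Assume that $A=U$ is finitely generated, and let $b_k$ be the $k$-th column of $\tB$. If $b_k=0$, then $x_kx_k'=2$, and we may declare $x_k$ frozen without changing $\cA$ or $\gamma$. So we assume that all $b_k\ne0$.

\subsection{GSV forms}
Let $\TT$ be the initial cluster torus. The union of all cluster tori has the same ring of functions as the normal affine variety $\cA$, so its complement has codimension at least two. The form $\Omega=\bigwedge\dlog x_i$ is independent of the cluster up to sign.

Let $\sigma=\sum_{i<j}\wB_{ij}\,x_i\wedge x_j\in\bigwedge^2\CC(\cA)^*\otimes\QQ$. Its terms involving $x_k$ add up to $x^{b_k}\wedge x_k$. Substituting the exchange relation gives, as in \cite{FG},
\begin{equation}\label{eq:symbol}
\sigma=\mu_k(\sigma)+x^{b_k}\wedge(1+x^{b_k}),
\end{equation}
where $\mu_k(\sigma)$ is formed from the mutated cluster and the mutation of $\wB$. In particular $\gamma$ is a GSV form in every cluster.

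The null torus $T\subset\TT$ has dimension $r=n+m-2d$. It fixes each $x^{b_k}$, so it acts on $A$, rescaling every cluster variable \cite[Proposition 5.1]{LS}. It acts freely on each cluster torus. The form $\gamma$ descends to a symplectic form on $Q=\TT/T$.

\subsection{Adding frozen variables}\label{ssec:frozen}
Choose Laurent monomials $w_1,\dots,w_r$ on $\TT$ which restrict to coordinates on $T$, and let $v_1,\dots,v_r$ be the dual basis of $\operatorname{Lie}T$. Let $S=(\CC^*)^r$, and put
\[\gamma'=\gamma+\sum_a\dlog t_a\wedge\dlog w_a\]
on $\TT\times S$. This is a nondegenerate GSV form for an exchange matrix $\tB'$ with $r$ more frozen variables $t_a$. So $\tB'$ has full rank, and $\gamma'$ is symplectic on each of its cluster tori. Its upper cluster algebra $U'$ is therefore closed under the Poisson bracket. The torus $T$ acts on $U'$, fixing the $t_a$, and
\begin{equation}\label{eq:moment}
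\iota_{v_a}\gamma'=-\dlog t_a.
\end{equation}
Setting $t=1$ takes cluster variables to cluster variables, so it defines an equivariant homomorphism $U'\to U$. This is surjective because $A=U$.

\begin{lemma}\label{lem:free}
If $\cA$ is smooth, then $T$ acts with finite stabilizers, and $H^1(\cA)$ has as a basis the forms $\dlog y$ for the $m$ frozen variables $y$.
\end{lemma}
\begin{proof}
Choose elements $f_i\in U'$ whose images in $A$ are local coordinates at $x\in\cA$. The Jacobian $J=\det(x_j\partial f_i/\partial x_j)$ is independent of the cluster up to sign, so it lies in $U'$. Since $\Omega$ is regular on $\cA$, we have $J(x)\ne0$. The matrix of Poisson brackets of the $f_i$ and the $\log t_a$ has entries in $U'$, and its determinant is a nonzero constant times $J^2$. So it is invertible at $x$. By \eqref{eq:moment}, the row of $\log t_a$ is $\pm(v_a(f_i),0)$. Hence the $v_a$ are independent at $x$.

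The group $H^1(\cA)$ injects into $H^1(\TT)$. If $\sum a_i\dlog x_i$ is in the image, its residue along $\{x_k=0\}$ in the $k$-th neighboring torus vanishes. So $a_k=0$ for $k\le n$.
\end{proof}

\section{Smooth cluster varieties}\label{sec:smooth}
In this section $\cA$ is smooth. By Lemma \ref{lem:free}, $M=\Spec A^T$ is the orbit space $\cA/T$. It has quotient singularities, and $\gamma$ is symplectic on its smooth locus.

\subsection{A deformation of the quotient}\label{ssec:family}
\begin{prop}\label{prop:family}
There is a smooth $T$-variety $\hM$ over $S$, containing $\TT\times S$ as a dense open set, with finite stabilizers and geometric quotient $\cM$, such that:
\begin{enumerate}
\item $\gamma'$ and the elements of $U'$ are regular on $\hM$;
\item the quotient of $\hM$ by the $l$-torsion of $T$ is a principal bundle over $\cM$, for some $l$;
\item $\cM\to S$ is a topological fiber bundle, and the fiber of $\hM$ over $1$ is $\cA$.
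\end{enumerate}
Moreover $M$ has a compactification as in Proposition \ref{prop:boundary}.
\end{prop}
\begin{proof}
\emph{Step 1: the base.} Let $\TT'_k$ be the cluster torus of $\tB'$ obtained by mutating at $k$. Let the $E_j$ be the components of the divisors $\{x_k=0\}/T\subset\TT'_k/T$. They are not divisors of $Q\times S$, since $b_k\ne0$ implies that some $T$-invariant monomial involves $x_k$. Different $k$ give different divisors: the columns $b'_i$ of $\tB'$ are independent, so $1+x^{b'_i}$ vanishes on a component of $\{x_k=0\}$ only for $i=k$. The volume form has order zero along each $E_j$. As $\tB'$ has full rank, $U'$ consists of the functions regular on the initial torus and on all $\TT'_k$ \cite[Section 1]{BFZ}. So the ring $O$ of Lemma \ref{lem:mmp} is $U'^T$.

Let $g_i\in U'^T$ lift generators of $A^T$. Since $\gamma^d$ extends to resolutions of $M$, no toric divisor has a center on $M$. Each toric divisor is thus a pole of some $g_i|_{t=1}$, and hence of $g_i$. The map given by the $g_i$ is birational onto its image at $t=1$, so it is generically finite. Lemma \ref{lem:mmp} gives $(\cY,\Delta)$. Put $\cM=\cY\setminus\Delta$.

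\emph{Step 2: the torus bundle.} Let $W_a=\sum_j\ord_{E_j}(w_a)E_j$, the orders being taken in the tori $\TT'_k$. Define
\[\hY=\Spec_{\cY}\bigoplus_{\chi\in\ZZ^r}\cO_\cY\Big(\sum_a\chi_aW_a\Big)w^\chi,\]
and let $\hM$ be the preimage of $\cM$. Choose $l$ with all $lW_a$ Cartier. Then $\hY$ is normal, and its quotient by the $l$-torsion of $T$ is a principal bundle over $\cY$. Over the generic point of $E_j$ it agrees with $\TT'_k$. Over the generic points of $\Delta$ it agrees with a toric partial compactification of $\TT\times S$. So the elements of $U'$ are regular on $\hM$, and $\gamma'$ is a nondegenerate logarithmic form on $\hY$ in codimension one.

\emph{Step 3: local triviality.} Locally on $\cY$, a generator of $\cO(lW_a)$ is a nowhere vanishing function $s_a$ on $\hY$, of the same weight as $w_a^l$. Define $\zeta_a$ by $\iota_{\zeta_a}\gamma'=\frac1l\dlog s_a$. By normality this is a derivation of $\cO_{\hY}$. It is $T$-invariant and tangent to each boundary component, and \eqref{eq:moment} gives $\zeta_a(\log t_b)=\delta_{ab}$. The flows of the $\zeta_a$ show that $\hY$ and $\cY$, with their boundary components, are locally analytically products over $S$.

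Patch the $\zeta_a$ by a partition of unity on $\cY$. As $\cY\to S$ is proper and the fields are $T$-invariant, Ehresmann's argument gives topological trivializations of $\cY$ and $\hY$ over small open sets of $S$. These preserve every subvariety to which the $\zeta_a$ are tangent. This includes $\Delta$ and the singular locus of $\hY$. In particular $\cM\to S$ is a fiber bundle.

\emph{Step 4: the fiber.} Let $(Y,D)$ be the fiber of $(\cY,\Delta)$ over $1$. By Step 3 it is connected and locally isomorphic to a general fiber. So it is an irreducible dlt pair, the components of $D$ are $\QQ$-Cartier, and $\dv(\gamma^d)=-D$. Likewise the fiber $\hM_1$ is normal and irreducible, and $\Omega$ has no zeros or poles on its smooth locus.

Because $U'\to A$ is surjective, the identity of $\TT$ extends to a birational morphism $\hM_1\to\cA$. As $\cA$ is smooth, its exceptional locus has pure codimension one, and $\Omega$ would vanish along it. So the morphism is an open immersion. The induced map $Y\setminus D\to M$ is proper, because $Y\setminus D$ is proper over $\Spec U'^T$. Thus the $T$-stable open set $\hM_1$ meets every orbit, and $\hM_1=\cA$. It follows that $Y\setminus D=M$. By Step 3, $\hM$ is smooth along this fiber, and hence everywhere.
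\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{C}}\label{ssec:proofs}
\begin{proof}[Proof of Theorem \ref{C}(1)]
By Lemma \ref{lem:free} and Propositions \ref{prop:family} and \ref{prop:boundary}, it remains to show that $[\gamma]\in F^2H^2(M,\CC)$ is rational. Let $M^\circ\subset M$ be the union of the images of the cluster tori. It is smooth and its complement has codimension at least two, so $H^2(M)=H^2(M^\circ)$.

In every cluster, $\sigma$ is a rational combination of wedges of $T$-invariant monomials. By \eqref{eq:symbol} and the Steinberg relation, all clusters give the same element of $K_2(\CC(M))\otimes\QQ$. Its tame symbols along the divisors of $M^\circ$ therefore vanish. By the localization sequence it extends to a motivic cohomology class in $H^2(M^\circ,\QQ(2))$. The Betti realization of this class is rational, lies in $F^2$, and agrees with $[\gamma]$ on $Q$. Restriction to a dense open set is injective on $F^2H^2$ \cite[Section 2.3]{LS}, so the realization is $[\gamma]$.
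\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2) and Theorem \ref{A}]
We apply Theorem \ref{thm:bundle} to the bundle of Proposition \ref{prop:family}(2). Here $X$ is the quotient of $\cA$ by a finite subgroup of the connected group $T$, so $H^*(X)=H^*(\cA)$. Hypothesis (a) was just proved. By Lemma \ref{lem:free}, $H^1(\cA)$ has type $(1,1)$, and $H^1(M)$ is spanned by the $\dlog$ of $T$-invariant frozen monomials. These are units on $\cM$, which gives (b).

Smooth $T$-basic forms on $\hM$ compute the cohomology of $\cM$. Choose $T$-invariant smooth $(1,0)$-forms $\vartheta_a$ with $\vartheta_a(v_b)=\delta_{ab}$. The forms $d\vartheta_a$ represent the Chern classes $u_a$, up to a common nonzero rational factor. By \eqref{eq:moment}, the form $\gamma'-\sum\dlog t_a\wedge\vartheta_a$ is basic. It restricts to $\gamma$ on $\cA$, and its differential is $\sum\dlog t_a\wedge d\vartheta_a$. This is (c).
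\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(3)]
If $\tB$ has full rank, then $\cA$ or $\cA\times\CC^*$ has a nondegenerate GSV form \cite[Section 5.5]{LS}. The equalities follow from (1) and the K\"unneth formula.

Conversely, a subtorus of $\TT$ of dimension $e-\operatorname{rank}\tB$ acts on $\cA$ \cite[Proposition 5.1]{LS}. For $v$ in its Lie algebra, $\iota_v\Omega$ is a closed regular form on $\cA$, and $v\mapsto[\iota_v\Omega]\in H^{e-1}(\TT,\CC)$ is injective. So $\dim H^{e-1,(e-1,e-1)}(\cA)\ge e-\operatorname{rank}\tB$. By Lemma \ref{lem:free}, $\dim H^{1,(1,1)}(\cA)=m$. If the two dimensions agree, then $\operatorname{rank}\tB=n$.
\end{proof}

\section{Acyclic cluster varieties}\label{sec:acyclic}
The power maps of a torus split its mixed Hodge structure. They do not extend to $\cA$, but in the acyclic case they extend to correspondences.

\subsection{One exchange relation}
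\begin{lemma}\label{lem:square}
Let $f$ be a regular function on a variety $Z$, with zero set $Z_0$. For $\nu\ge1$ let $V=\{x^\nu\xi=f\}\subset Z\times\CC^2$. The subvarieties $\{x\ne0\}=Z\times\CC^*$ and $\{\xi=0\}=Z_0\times\CC$, with intersection $Z_0\times\CC^*$, give a Mayer--Vietoris sequence of mixed Hodge structures for $H^*(V)$.
\end{lemma}
\begin{proof}
We need $H^*(V,Z_0\times\CC)\to H^*(Z\times\CC^*,Z_0\times\CC^*)$ to be bijective. The map $(|x|,|\xi|)\mapsto(|x|^\nu|\xi|,|\xi|-|x|)$ is a homeomorphism $\RR_{\ge0}^2\to\RR_{\ge0}\times\RR$. Shrink the second coordinate to zero, keeping the point of $Z$ and the arguments of $x$ and $\xi$ fixed. This retracts $(V,Z_0\times\CC)$ onto $(V_0,Z_0)$, where $V_0=\{|\xi|=|x|\}$. On $Z\times\CC^*$ the retraction factors through $Z\times S^1\to V_0$. That map is proper, and is a homeomorphism away from $Z_0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}(1)}
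Fix an acyclic seed. Adjacent mutable variables have no common zero \cite{Mul}. So $\cA$ is covered by the open sets $\cA_I=\{x_j\ne0\text{ for }j\notin I\}$, where $I$ runs over the independent sets of the quiver, and $\cA_I\cap\cA_J=\cA_{I\cap J}$. Each $\cA_I$ is an isolated cluster variety. It is given by the equations $x_i\xi_i=1+x^{b_i}$, $i\in I$, over the torus $\TT_I$ of the variables outside $I$.

The components of the sets $\{x^{b_i}=-1\text{ for }i\in J\}\subset\TT_I$, for $J\subset I$, are torsion translates of subtori. Choose an odd integer $\nu>1$ such that the $\nu$-th power map preserves each of them. The varieties $\{x_i^\nu\xi_i=1+x^{b_i},\ i\in I\}$ glue in the same way as the $\cA_I$, to a variety $\cA^{[\nu]}$. Define $\alpha,\beta:\cA^{[\nu]}\to\cA$ by
\[\alpha(x_j,\xi_i)=(x_j,\ x_i^{\nu-1}\xi_i),\qquad\beta(x_j,\xi_i)=\Big(x_j^\nu,\ \xi_i\,\frac{1+x^{\nu b_i}}{1+x^{b_i}}\Big).\]
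Call a pair of maps with common source and target \emph{good} if the cohomology is of mixed Tate type, $\alpha^*$ is bijective, and $(\alpha^*)^{-1}\beta^*-\nu^p$ is nilpotent on each $\Gr^W_{2p}$. Goodness passes through Mayer--Vietoris sequences and products.

Consider the varieties defined by the equations indexed by some $I'\subset I$, over one of the torsion translates above. We claim that the pair $(\alpha,\beta)$ is good for them. If $I'$ is empty, $\alpha$ is the identity and $\beta$ is the power map, so the claim holds. Otherwise apply Lemma \ref{lem:square} to one equation, with exponents $\nu$ and $1$. Both maps respect the three subvarieties. These are disjoint unions of products of $\CC^*$ or $\CC$ with varieties having fewer equations. The claim follows by induction.

So the pair is good for each $\cA_I$, and therefore for $\cA$. The generalized eigenspaces of $(\alpha^*)^{-1}\beta^*$ on $H^k(\cA)$ are mixed Hodge substructures, and the one with eigenvalue $\nu^p$ is pure of type $(p,p)$. \qed

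\section{Locally acyclic cluster varieties}\label{sec:local}
Let $\cA$ be locally acyclic, and fix a GSV form. By \cite{Mul}, $\cA$ is covered by finitely many isolated cluster charts $\{x_i\xi_i=1+x^{b_i},\ i\in I\}$, now belonging to various seeds. They are $T$-stable. The corresponding charts for $\tB'$ are smooth open subsets of $\Spec U'$. Their union $\cA'$ is symplectic, and its fiber over $1\in S$ is $\cA$.

If a subtorus of $T$ has a fixed point in a chart, it fixes the invertible variables and acts on $x_i$ and $\xi_i$ with opposite weights. Its fixed locus is given by $x_i=\xi_i=0$ for the $i$ of nonzero weight. For a one-parameter subgroup, the attracting and repelling sets in the chart are products of the fixed locus with an affine space.

\subsection{A stratification}
We use Kirwan's stratification \cite{Kir}. Embed $\cA$ in a representation of $T$, and let $C(x)$ be the cone spanned by the weights of the nonzero coordinates of $x$. Fix a rational inner product on characters. Choose a rational character $\chi$ whose orthogonal projections to the distinct subspaces spanned by weights are distinct. Let $R_\beta$ be the set of $x$ for which $\beta$ is the point of $C(x)$ nearest to $\chi$. Order the strata by increasing $|\beta-\chi|$. The union $V_\beta$ of $R_\beta$ and its predecessors is open, and $R_\beta$ is closed in it.

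Let $\lambda$ be a one-parameter subgroup in the direction $\beta-\chi$. Then $R_\beta$ is the attracting set of
\[F_\beta=\{x\in\cA^\lambda:\beta\in C(x)\},\]
which is open and closed in $V_\beta^\lambda$. For $x\in F_\beta$, the projection of $\chi$ to the span of $C(x)$ is $\beta$. So this span does not depend on $x$, and all stabilizers on $F_\beta$ have the same identity component $T_\beta$. Thus $F_\beta$ is the $\beta$-semistable locus of $\cA^{T_\beta}$, and it has a geometric quotient, projective over $\cA^{T_\beta}\git T$.

\begin{lemma}\label{lem:fixed}
The cohomology of $F_\beta$ is of mixed Tate type.
\end{lemma}
\begin{proof}
The fixed locus of $T_\beta$ in $\cA'$ is smooth and symplectic. By \eqref{eq:moment}, $t$ has constant rank $\dim T/T_\beta$ on it near $F_\beta$. So $F_\beta$ is smooth, and $F_\beta/T$ is a symplectic reduction. Let $P$ be a component of $F_\beta$, and put $M=P/T$ and $M_0=\Spec\cO(M)$. Then $M$ has quotient singularities, $\gamma$ is symplectic on its smooth locus, and $M\to M_0$ is projective with connected fibers.

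By the Hilbert--Mumford criterion and the description of attracting sets, a fiber of $\cA^{T_\beta}\to\cA^{T_\beta}\git T$ is a finite union of images of varieties $T\times\CC^k$. So a general fiber of $M\to M_0$ is unirational. It is also projective, with quotient singularities and trivial canonical class. It is therefore a point, and $M\to M_0$ is birational.

Take a chart meeting $P$, and let $J\subset I$ index the $x_j$ fixed by $T_\beta$. For $j\in J$ the locus $x_j=\xi_j=0$ is nowhere dense in $\cA^{T_\beta}$. After mutating, we may assume that no $x_j$ with $j\in J$ vanishes identically on $P$. The part of $\cA^{T_\beta}$ in the chart where these $x_j$ are nonzero is a disjoint union of translates of tori. One of them, $P'$, is birational to $P$. The restriction of $\gamma$ to $P'$ is invariant with rational coefficients: for $i\in I\setminus J$ the term $\dlog x^{b_i}\wedge\dlog x_i=x^{-b_i}d\xi_i\wedge dx_i$ restricts to zero, and the other terms involve only monomials on $P'$.

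The ring $\cO(M)$ is integral over $\cO(\cA^{T_\beta})^T$, so its elements are regular on the torus $P'/T$. This gives a birational morphism $P'/T\to M_0$. By Corollary \ref{cor:tate}, $H^*(M)$ is of mixed Tate type. Modulo a finite subgroup of $T$, the variety $P$ is a principal torus bundle over $M$. The Gysin sequences give the result for $P$.
\end{proof}

\subsection{Proof of Theorem \ref{B}(2)}
Let $R_\beta^-$ be the repelling set of $F_\beta$ for $\lambda$. Braden's theorem \cite{Bra} identifies the two hyperbolic restrictions of an equivariant complex on a normal $\CC^*$-variety. For the constant sheaf on $V_\beta$, it says that restriction
\[H^*(V_\beta,V_\beta\setminus R_\beta)\longrightarrow H^*(R_\beta^-,R_\beta^-\setminus F_\beta)\]
is an isomorphism. The charts show that $R_\beta^-\to F_\beta$ is a bundle of affine spaces, with $F_\beta$ as a section. So the right side is a direct sum of shifts and Tate twists of the cohomology of the components of $F_\beta$. By Lemma \ref{lem:fixed} it is of mixed Tate type. Induction over the strata gives the same for $H^*(\cA)$. \qed

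\end{document}
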